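\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\wed}{\mathsf{ed}^w}
\newcommand{\AG}{\mathsf{AG}^w}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\toll}{\mathsf{toll}}
\newcommand{\Sweep}{\mathtt{Sweep}}
\newcommand{\Reach}{\mathtt{Reach}}

\title{Dynamic Bounded Weighted Edit Distance\\[2pt]
\large An Elementary Proof of the Preprocessing--Update Trade-Off}
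\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted edit distance $\wed(X,Y)$ is the least cost of aligning a string $X$ onto a string $Y$, where a function $w$ gives every insertion, deletion, and substitution a real cost of at least one.
Boneh, Gorbachev, and Kociumaka [ESA'25] proved that, for dynamic strings of length at most $n$ and any $\gamma\in[0,1]$, this distance can be maintained up to a threshold $k$ with $\tOh(nk^\gamma)$ preprocessing time and $\tOh(k^{3-\gamma})$ update time.
Their proof uses two forms of self-edit distance, two phrase decompositions, multiple-source shortest paths in planar graphs, and a divide-and-conquer procedure nested in a weight-scaling loop.

We give a short proof that needs none of these tools.
It has two main ingredients.
The first is a recursion that finds the farthest vertex of the alignment graph reachable within a given budget, using two calls with at most half that budget.
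The second is to preprocess, for each block of $X$, only the leftmost occurrences of its short substrings.
We obtain the theorem in its full form, including substring deletions, copy-pastes, distance-sensitive queries, and optimal alignments, with no loss in the logarithmic factors.
Beyond textbook algorithms, the only result we import is a dynamic data structure for longest common prefix queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

Edit distance compares two strings by counting the insertions, deletions, and substitutions that separate them.
When some of these edits are more plausible than others, one gives them individual costs~\cite{WF74}.
Let $\Sigma$ be an alphabet, and let $\overline\Sigma=\Sigma\cup\{\varepsilon\}$.
A \emph{weight function} $w\colon\overline\Sigma^2\to\mathbb{R}_{\ge0}$ charges $w(a,\varepsilon)$ for deleting $a$, $w(\varepsilon,b)$ for inserting $b$, and $w(a,b)$ for replacing $a$ by $b$.
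It is \emph{normalized} if $w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$; neither symmetry nor the triangle inequality is assumed.
The \emph{weighted edit distance} $\wed(X,Y)$ is the cost of a cheapest alignment of $X$ onto $Y$.
We write $\wed_{\le k}(X,Y)$ for this value if it is at most $k$, and for $\infty$ otherwise.

\paragraph{Bounded Edit Distance.}
For strings of length at most $n$, dynamic programming on $2k+1$ diagonals finds $\wed_{\le k}(X,Y)$ in $\Oh(nk)$ time~\cite{Ukk85}.
With unit costs, $\Oh(n+k^2)$ time is enough~\cite{LV88}.
General weights turned out to be much harder.
Das, Gilbert, Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS23} reached $\Oh(n+k^5)$, and Cassis, Kociumaka, and Wellnitz~\cite{CKW23} reached $\tOh(n+\sqrt{nk^3})$.\footnote{The notation $\tOh(\cdot)$ suppresses factors $\log^{\Oh(1)}n$.}
The latter work introduced self-edit distance, a measure of repetitiveness on which the dynamic results below are built.

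\paragraph{Dynamic Edit Distance.}
Gorbachev and Kociumaka~\cite{GK25} achieved $\tOh(k)$ update time for small integer weights.
For general weights, Boneh, Gorbachev, and Kociumaka~\cite{BGK25} studied the following problem.

\begin{problem}[Fixed-Threshold Dynamic Weighted Edit Distance]\label{prob:fixed}
The input consists of integers $1\le k\le n$, a constant-time oracle for a normalized weight function $w$, and strings $X,Y\in\Sigma^{\le n}$.
Each update edits one character of one of the strings, after which $\wed_{\le k}(X,Y)$ must be output.
\end{problem}

Their main result is a trade-off between preprocessing and update time, which they derive from a stronger statement.

\begin{theorem}[\cite{BGK25}]\label{thm:tradeoff}
For every $\gamma\in[0,1]$, Problem~\ref{prob:fixed} can be solved with $\tOh(nk^\gamma)$ preprocessing time and $\tOh(k^{3-\gamma})$ time per update.
\end{theorem}

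\begin{theorem}[\cite{BGK25}; simplified version of Theorem~\ref{thm:full}]\label{thm:robust}
For every $\gamma\in[0,1]$, a string $X\in\Sigma^{\le n}$ can be preprocessed in $\tOh(nk^\gamma)$ time so that:
\begin{itemize}
\item a character edit, a substring deletion, or a copy-paste in $X$ takes $\tOh(k^2)$ time;
\item for a string $Y$ described by $u$ edits to $X$, the value $\wed_{\le k}(X,Y)$ is found in $\tOh(u+k^{3-\gamma})$ time.
\end{itemize}
\end{theorem}

They also show that, under the APSP Hypothesis, the trade-off is optimal for $\gamma\in[0.5,1)$.
These lower bounds are separate results, and we do not revisit them.

The known proof of Theorem~\ref{thm:robust} is short only for $\gamma=1$.
For smaller $\gamma$, it defines a shifted variant of self-edit distance, computes it by a Landau--Vishkin-type algorithm, and adapts two phrase decompositions and a box decomposition of~\cite{CKW23} to it.
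Boxes are preprocessed with Klein's planar shortest-path data structure~\cite{Kle05}.
This handles strings of small self-edit distance.
General strings are then reduced to that case by the divide-and-conquer procedure of~\cite{GK25}, which needs an approximately optimal alignment and is therefore run for a sequence of rounded weight functions.

We know of no other proof.
Among later works, Gorbachev~\cite[Section~10]{Gor26} adapts the case $\gamma=1$ to approximation, and Wang~\cite{Wan26} gives a simple static $\Oh(n+k^2)$-time algorithm for costs that form an integer metric.

\paragraph{Our Results.}
We prove Theorems~\ref{thm:tradeoff} and~\ref{thm:robust} without any of the tools just listed, and without using any lemma of~\cite{BGK25,CKW23,GK25}.
We need dynamic strings with longest common prefix queries (Fact~\ref{fct:strings}), which the original proof needs as well, and three textbook tools: persistent balanced trees, naming of substrings by doubling~\cite{KMR72}, and the computation of a shortest period~\cite{KMP77}.
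Our Theorem~\ref{thm:full} gives all the guarantees of the detailed theorem that concludes~\cite[Appendix~B]{BGK25}, and it removes the term with the factor $\log^3n$ from the query time.

Choosing $k^\gamma=\max(1,\sqrt{k^3/n})$ in Theorem~\ref{thm:tradeoff} computes $\wed_{\le k}(X,Y)$ from scratch in $\tOh(n+\sqrt{nk^3})$ time.
Hence our argument also reproves the static upper bound of~\cite{CKW23}.

\section{Preliminaries}\label{sec:prelim}

Positions in strings start at $0$, and $X[i\dd j)$ denotes the fragment $X[i]\cdots X[j-1]$.
Integer intervals are written $[i\dd j]$ and $[i\dd j)$.
An integer $\pi\ge1$ is a \emph{period} of $X$ if $X[i]=X[i+\pi]$ for all $i\in[0\dd|X|-\pi)$.
A \emph{block edit} is a character edit, the removal of a fragment, or the insertion of a copy of a fragment at any position.
We use a RAM with unit-cost arithmetic on weights, in which characters and the length $u$ of a query fit in $\Oh(\log n)$ bits.
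All algorithms are deterministic, and all bounds are worst-case.

\subsection*{Alignment Graphs}

The \emph{alignment graph} $\AG(X,Y)$ has the vertex set $[0\dd|X|]\times[0\dd|Y|]$.
Whenever both endpoints exist, it has edges from $(x,y)$ to $(x+1,y)$, to $(x,y+1)$, and to $(x+1,y+1)$, of costs $w(X[x],\varepsilon)$, $w(\varepsilon,Y[y])$, and $w(X[x],Y[y])$, respectively.
An \emph{alignment} is a path from $(0,0)$ to $(|X|,|Y|)$, so $\wed(X,Y)$ is the distance between these corners.

The vertex $(x,y)$ lies in \emph{column} $x$, in \emph{row} $y$, and on \emph{diagonal} $y-x$; row $0$ is at the top.
Edges of cost zero are \emph{matches}, and the other edges are \emph{edits}.
As $w$ is normalized, a path of cost at most $d$ has at most $d$ edits and stays within $d$ of the diagonal on which it starts.
We let $\Ball(p,c)=\{v:\dist(p,v)\le c\}$.
The \emph{last} vertex of a set is its lexicographically largest vertex.
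Thus $\wed(X,Y)\le c$ holds if and only if the last vertex of $\Ball((0,0),c)$ is $(|X|,|Y|)$.

Every finite entry of the vectors and matrices below arises from edge costs by additions and minima, so it is the cost of a specific path.
With the entry, we store the displacement of that path and the list of its edits, positioned relative to its first vertex.
A nonempty list is a binary tree with the edits in its leaves and a translation vector on each pointer.
To concatenate two paths, we translate the pointer to the second list and, if both lists are nonempty, create a common root.
This takes constant time, and a path with $e$ edits can be written out, as its endpoints and its edits, in $\Oh(e+1)$ time.
This is the form in which we return paths (the breakpoint representation of~\cite{BGK25}).

\subsection*{Monge Matrices and Rectangles}

Vectors and matrices have entries in $\mathbb{R}_{\ge0}\cup\{\infty\}$, and $\otimes$ is the min-plus product: $(g\otimes M)[j]=\min_i(g[i]+M[i,j])$.
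We call a square matrix $M$ \emph{Monge} if all entries $M[i,i]$ are finite and
\[
M[i,j]+M[i',j']\le M[i,j']+M[i',j]\qquad\text{for all }i\le i'\text{ and }j\le j'.
\]
For a rectangle $R=[x\dd x']\times[y\dd y']$ of an alignment graph, the matrix $M_R$ is indexed by the diagonals that meet $R$.
Its entry $M_R[i,j]$ is the distance from the first vertex of $R$ on diagonal $i$ to the last vertex of $R$ on diagonal $j$.
So $M_R$ holds the distances from the left and top sides of $R$ to its right and bottom sides.
The next two lemmas are standard (see~\cite{AKMSW87,AALM90,Sch98,CLZ03}); we prove them in the form we need.

\begin{lemma}\label{lem:monge}
Every matrix $M_R$ is Monge, and so is the product of two Monge matrices.
For a Monge matrix $M$ of order $m\ge2$ and any vector $g$, the product $g\otimes M$ can be computed in $\Oh(m\log m)$ time.
Consequently, two such matrices can be multiplied in $\Oh(m^2\log m)$ time.
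\end{lemma}
\begin{proof}
Walking along a diagonal shows that $M_R[i,i]$ is finite.
The endpoints of paths realizing $M_R[i,j']$ and $M_R[i',j]$ interleave on the boundary of $R$, so the paths share a vertex by planarity.
Exchanging their parts after this vertex proves the inequality.

Let $C=A\otimes B$, and write $C[i,j']=A[i,a]+B[a,j']$ and $C[i',j]=A[i',a']+B[a',j]$.
The sum of these two values is at least $C[i,j]+C[i',j']$: use the inequality for $B$ if $a\le a'$, and the one for $A$ otherwise.
Also, $C[i,i]\le A[i,i]+B[i,i]<\infty$.

To compute $g\otimes M$, replace the infinite entries of $g$ by a huge symbolic number, and report the results that involve this number as $\infty$.
Now every column of $N[i,j]\coloneqq g[i]+M[i,j]$ has a finite minimum; let $a(j)$ be the first row attaining it.
If $j<j'$ and $i\coloneqq a(j')<a(j)\eqqcolon i'$, then $N[i,j]>N[i',j]$ and $N[i',j']\ge N[i,j']$, contradicting the Monge inequality.
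So $a$ is nondecreasing.
We scan the middle column $j$, and then recurse on the earlier columns with the rows up to $a(j)$ and on the later columns with the rows from $a(j)$ on.
\end{proof}

Let $g$ be a vector indexed by diagonals.
To \emph{cross} $R$ is to replace the part of $g$ indexed by the diagonals that meet $R$ with its product by $M_R$.
Textbook dynamic programming does this with a constant number of steps per vertex of $R$.
If a column or a row divides $R$ into a left or top part $R_1$ and a remaining part $R_2$, then crossing $R_1$ and then $R_2$ has the same effect as crossing $R$.
Indeed, a path in $R$ either stays in one part or passes from $R_1$ to $R_2$ through their common side.

\begin{lemma}\label{lem:rect}
A string $S$ of length $m\ge2$ can be preprocessed in $\Oh(m^2\log^2m)$ time so that any rectangle of $\AG(S,S)$ with side lengths in $[1\dd b]$ can be crossed in $\Oh(b\log^2m)$ time.
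\end{lemma}
\begin{proof}
Pad $S$ so that $m$ is a power of two, and divide the graph recursively into quadrants.
We store $M_Q$ for every square $Q$ of this hierarchy.
If $Q$ has side length $s>1$, then row $i$ of $M_Q$ is obtained by crossing the four quadrants of $Q$ in reading order, starting from the vector that is $0$ at $i$ and $\infty$ elsewhere.
This takes $\Oh(s^2\log m)$ time per square and $\Oh(m^2\log m)$ time per level.

To cross $R$, we descend from the largest square.
A square whose interior misses $R$ is skipped, a square inside $R$ is crossed using its matrix, and any other square is replaced by its quadrants in reading order.
Squares of the last kind meet the boundary of $R$, so we visit $\Oh(1+b/s)$ squares of side length $s$.
Only squares with $s\le b$ are crossed, in $\Oh(s\log m)$ time each.
\end{proof}

\subsection*{Dynamic Strings}

\begin{fact}[{Kempa and Kociumaka~\cite[Section~8]{KK22}; see also~\cite[Section~7.2]{CKW22}}]\label{fct:strings}
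A collection of persistent strings of total length $N$ can be maintained deterministically as follows.
Adding a string $U$ takes $\Oh(|U|\log^{\Oh(1)}\log N)$ time.
Splitting a string, concatenating two strings, reading a character, and finding the length of the longest common prefix of two fragments (an \emph{LCP query}) take $\Oh(\log N\log^{\Oh(1)}\log N)$ time each.
\end{fact}

We keep $X$ and $Y$ in this collection, where a block edit amounts to $\Oh(1)$ operations.
Whatever a query adds is rolled back when the query ends.
Standard global rebuilding keeps $N\le n^{\Oh(1)}$: in the course of every $n$ updates, we copy the strings to a fresh collection in the background and replay the updates that arrived meanwhile.
In particular, an LCP query and a step of dynamic programming in $\AG(X,Y)$ each take $\Oh(\log^2n)$ time.

\section{Technical Overview}\label{sec:overview}

Suppose that we look for paths of cost at most $d$.
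We cut $X$ into blocks of length $\Theta(d^{2-\gamma})$ and spend $\tOh(d^2)$ time on each.
Every block receives an integer \emph{toll} between $0$ and $d$, which is small when the block is repetitive.
Tolls have two complementary properties.
\begin{itemize}
\item Two paths of cost at most $d$ from a common vertex meet within any run of blocks of total toll above $6d$ (Lemma~\ref{lem:meet}).
\item Distances can be propagated through a run of total toll $\Oh(d)$ in $\tOh(d^{3-\gamma})$ time (Lemma~\ref{lem:sweep}).
\end{itemize}
To get as far as possible with budget $d$, we first get as far as possible with budget $d/2$, say to column $x$.
We step back by a toll of $\Theta(d)$ and propagate distances until we are a toll of $\Theta(d)$ beyond $x$.
The meeting property shows that nothing was lost by this, and it identifies a vertex in column $x+1$ through which we may continue.
Reaching column $x+1$ costs more than $d/2$, so a second call with less than half the budget completes the path (Lemma~\ref{lem:reach}).

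\paragraph{Relation to Earlier Work.}
The layout of the data structure follows~\cite{BGK25}: the block length, a granularity adapted to each block, a tree of matrix products for periodic blocks, and one copy of everything for each power of two.
The idea of preprocessing $X$ against itself goes back to~\cite{KMS23}.
That two disjoint cheap alignments force compressibility was observed in~\cite{KPS21}, and it is used to reroute shortest paths in~\cite{CKW23,GK25}.
Matrix powers for periodic fragments appear in~\cite{CKW23}.
Farthest-reaching paths are the basis of the unit-cost algorithms~\cite{Ukk85,LV88}, and our greedy parsing of $Y$ is the one used for gap edit distance in~\cite{KS20}.
String kernels come from compressed text indexing~\cite{FGHP14}; see~\cite[Section~2.2]{DAG24} for their history.

Two things are, to our knowledge, new.
The budget-halving recursion needs no approximate alignment, so it replaces both the divide-and-conquer procedure and the weight scaling.
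The kernel is at once the object that we preprocess and the source of the toll, so it replaces both self-edit distances and the phrase decompositions.

\section{\texorpdfstring{\boldmath $\tOh(k^2)$-Time Block Edits after $\tOh(nk^\gamma)$-Time Preprocessing}{Block Edits and Preprocessing}}\label{sec:structure}

The \emph{scales} are the numbers $1,2,4,\ldots,2^{\lceil\log k\rceil}$.
We keep a separate data structure for each scale.
In this section and the next, we fix a scale $d$ and set
\[
L\coloneqq4\lceil d^{2-\gamma}\rceil,\qquad\text{so that}\qquad 4d\le L\le4d^2.
\]
If $|X|<L$, we store nothing.
Otherwise, $X$ is partitioned arbitrarily into \emph{blocks} with lengths in $[L\dd2L)$.
The \emph{window} of a block $X[x\dd x')$ is $X[x-2d\dd x'+2d)$, truncated at the ends of $X$.
Every position lies in at most two windows.

\begin{definition}[Kernel, \cite{FGHP14}]
For $b\in[1\dd|W|]$, the \emph{kernel} $K_b(W)$ is the subsequence of $W$ formed by the positions that are covered by the leftmost occurrence of some length-$b$ substring.
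\end{definition}

Every substring of $W$ of length at most $b$ is a substring of $K_b(W)$.

\begin{definition}[Grain and Toll]
Consider a block with window $W$.
Its \emph{grain} is the largest power of two $b\le d$ such that $b=1$ or $|K_b(W)|\le7d$.
The block is \emph{periodic} if it is neither the first nor the last block and $W$ has a period of at most $2d$.
Its \emph{toll} is $0$ if it is periodic, and $d/b$ otherwise.
We write $\toll(x_1,x_2)$ for the total toll of the blocks contained in $X[x_1\dd x_2)$, which is $0$ if $x_1\ge x_2$.
\end{definition}

In the window of a periodic block, all leftmost occurrences start among the first $2d$ positions.
Hence $|K_d(W)|\le3d$, and the grain is $d$.
For periodic blocks, we also store a matrix that spans the whole block.

\begin{definition}[Transfer Matrix]
Let $2d\le x<x'\le|X|-2d$.
A \emph{transfer matrix} of $X[x\dd x')$ is a Monge matrix $T$, indexed by $[-2d\dd2d]$, with two properties.
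Each finite entry $T[i,j]$ is the cost of some path from $(x,x+i)$ to $(x',x'+j)$ in $\AG(X,X)$.
Moreover, every path between these vertices that stays on the diagonals $[-2d\dd2d]$ costs at least $T[i,j]$.
\end{definition}

These conditions depend only on the string $X[x-2d\dd x'+2d)$.
The product of transfer matrices of two adjacent fragments is a transfer matrix of their union.

\begin{lemma}\label{lem:block}
Given a block with window $W$, we can compute the following in $\Oh(d^2\log^2n)$ time:
\begin{enumerate}
\item its grain $b$ and its toll;
\item if $b>1$, tables that let us cross the whole graph $\AG(U,V)$ in $\Oh(b\log^2n)$ time, for any nonempty fragments $U,V$ of $W$ of length at most $b$, given by their positions;
\item a transfer matrix of the block, if the block is periodic.
\end{enumerate}
\end{lemma}
\begin{proof}
We read $W$, whose length is $\Oh(d^2)$, and find its shortest period $\pi$~\cite{KMP77}.
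Naming substrings by doubling~\cite{KMR72} gives, in $\Oh(|W|\log|W|)$ time, the leftmost occurrence of every fragment whose length is a power of two.
This yields the kernels, the grain, and the toll.
It also yields a table that maps each length-$b$ fragment of $W$ to an occurrence in $K\coloneqq K_b(W)$.
If $b>1$, then $|K|\le7d$, and we apply Lemma~\ref{lem:rect} to $K$.
The graph $\AG(U,V)$ is a copy of a rectangle of $\AG(K,K)$, which the table locates in constant time.

Suppose that the block $X[x\dd x')$ is periodic.
For $\ell\in[1\dd\pi]$, let $T_\ell$ be the restriction of $M_R$ to the diagonals $[-2d\dd2d]$, where $R=[x\dd x+\ell]\times[x-2d\dd x+\ell+2d]$ in $\AG(X,X)$.
This is a transfer matrix of $X[x\dd x+\ell)$.
By periodicity, it is also one for every shift of this fragment by a multiple of $\pi$ within the block.
After applying Lemma~\ref{lem:rect} to the first $6d$ characters of $W$, we get each row of $T_\ell$ by crossing $R$ once.
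Write $x'-x=e\pi+\ell$ with $\ell\in[1\dd\pi]$.
Then $T_\pi^{\otimes e}\otimes T_\ell$ is a transfer matrix of the block, and repeated squaring computes it with $\Oh(\log n)$ products.
\end{proof}

The \emph{block tree} is a persistent AVL tree whose leaves are the blocks, from left to right, each with the data of Lemma~\ref{lem:block}.
Every node stores the total length and the total toll of its blocks.
If the total toll is zero, the node also stores a transfer matrix, which for an internal node is the product of the matrices of its children.
No absolute positions are stored.

\begin{lemma}\label{lem:tree}
The block tree can be built in $\Oh(|X|d^\gamma\log^2n)$ time and updated after a block edit in $\Oh(d^2\log^2n)$ time.
\end{lemma}
\begin{proof}
There are at most $|X|/L$ blocks.
A leaf takes $\Oh(d^2\log^2n)$ time and an internal node takes $\Oh(d^2\log n)$ time, which gives the first bound.

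After a block edit, the new string consists of $\Oh(1)$ fragments of the old string and at most one new character.
If it is shorter than $L$, we discard the tree.
Otherwise, in each of these fragments we keep the old blocks that lie at distance at least $L$ from both of its ends.
Their windows are unchanged, and they are neither first nor last in either string, so their data remain correct.
The rest of the new string forms $\Oh(1)$ gaps with lengths between $L$ and $\Oh(L)$.
We cut the gaps into $\Oh(1)$ new blocks and apply Lemma~\ref{lem:block} to them.
The new tree is assembled by $\Oh(1)$ persistent splits and joins, which create $\Oh(\log n)$ internal nodes.
\end{proof}

\section{\texorpdfstring{\boldmath Paths of Cost at Most $d$}{Paths of Cost at Most d}}\label{sec:local}

We now prove the two properties of tolls.
Throughout this section, $|X|\ge L$, the string $Y$ is arbitrary, and paths and distances refer to $\AG(X,Y)$ unless stated otherwise.

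\subsection{The Case of Large Toll}

\begin{lemma}\label{lem:meet}
Let $P$ and $Q$ be paths of cost at most $d$ that start at the same vertex.
If both visit columns $x_1$ and $x_2$, and $\toll(x_1,x_2)>6d$, then they share a vertex in a column from $[x_1\dd x_2]$.
\end{lemma}
\begin{proof}
Suppose that they do not.
Then one of them, say $P$, is strictly above the other in all these columns.
Note also that the diagonals of any two vertices of $P\cup Q$ differ by at most $2d$.

Consider a block contained in $X[x_1\dd x_2)$, other than the first and the last such block.
Its window $W=X[\alpha\dd\beta)$ also lies in $X[x_1\dd x_2)$.
Let $b$ be its grain, and let $s$ be the number of edits of $P$ and $Q$ that start in the columns $[\alpha\dd\beta)$.
We show that the toll of the block is at most $s$.
This suffices: the paths have at most $2d$ edits together, each edit is counted for at most two blocks, and the two omitted blocks have toll at most $d$ each, so $\toll(x_1,x_2)\le6d$, a contradiction.

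If $s=0$, then $P$ and $Q$ match $W$ to two distinct fragments of $Y$ that start at most $2d$ apart.
So $W$ has a period of at most $2d$, and the toll is $0$.
If $s\ge1$ and $b=d$, then the toll is at most $1\le s$.

It remains to treat the case $b<d$.
Let $h\coloneqq2b\le d$, so that $|K_h(W)|>7d$.
We mark at most one column for each of the $s$ edits.
For an edit of $P$, we mark the column in which it starts.
For an edit of $Q$ that starts in row $y$, we mark the last column that $P$ visits in row $y$, if there is one.

Take $x\in[\alpha+2d\dd\beta-h]$ such that no column in $[x\dd x+h)$ is marked.
Then $P$ contains a run of $h$ matches from some vertex $(x,y)$ to $(x+h,y+h)$.
The path $Q$ starts where $P$ does and is below row $y$ in column $x$, so it contains a vertex $(x',y)$ with $x'<x$.
Comparing diagonals gives $x'\ge x-2d\ge\alpha$.
The next $h$ edges of $Q$ are matches, because a first edit among them would start at $(x'+j,y+j)$ for some $j<h$ and would mark column $x+j$.
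Therefore
\[
X[x'\dd x'+h)=Y[y\dd y+h)=X[x\dd x+h),
\]
and $X[x\dd x+h)$ is not a leftmost occurrence in $W$.

So every leftmost occurrence of length $h$ starts among the first $2d$ positions of $W$ or contains a marked position.
This gives $7d<|K_h(W)|\le2d+h+2hs\le3d+4bs$, and hence $s>d/b$.
\end{proof}

\begin{corollary}\label{cor:through}
Let $P$ be a shortest path of cost at most $d$ that starts at $p$ and visits columns $x_1$ and $x_2$ with $\toll(x_1,x_2)>6d$.
Let $q$ be the first vertex of $P$ in column $x_1$.
Then $\dist(p,v)=\dist(p,q)+\dist(q,v)$ for every $v\in\Ball(p,d)$ whose column is at least $x_2$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:meet}, a shortest path from $p$ to $v$ meets $P$ at $q$ or at a later vertex of $P$.
Replace its prefix up to that vertex with the prefix of $P$.
\end{proof}

\subsection{The Case of Small Toll}

\begin{lemma}\label{lem:sweep}
Let $q=(x_q,y_q)$ be a vertex, let $c\in[0,d]$, and let $\rho\ge x_q$ be a block boundary such that the blocks overlapping $X[x_q\dd\rho)$ have total toll at most $15d$.
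There is a procedure $\Sweep(q,c,\rho)$ that, in $\Oh(d^{3-\gamma}\log^2n)$ time, finds a shortest path from $q$ to the last vertex of $\Ball(q,c)$ within the columns $[x_q\dd\rho]$.
\end{lemma}
\begin{proof}
Let $\sigma\coloneqq y_q-x_q$, and call the diagonals $[\sigma-d\dd\sigma+d]$ the \emph{band}.
Call a path \emph{cheap} if it starts at $q$ and costs at most $d$.
Cheap paths stay in the band.

\medskip\noindent\textbf{Parsing $Y$.}
We first express the relevant part of $Y$ in terms of $X$.
Let $z_0\coloneqq y_q$.
Given $z_j$, let the \emph{phrase} $Y[z_j\dd e_j)$ be the longest, possibly empty, fragment starting at $z_j$ that equals $X[z_j-\delta\dd e_j-\delta)$ for some diagonal $\delta$ of the band; we call $\delta$ the \emph{shift} of the phrase.
If $j=d$ or $e_j=|Y|$, we stop and set $y^*\coloneqq e_j$.
Otherwise, we continue with $z_{j+1}\coloneqq e_j+1$.
This takes $\Oh(d^2)$ LCP queries.
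We call the $\Oh(d)$ rows $z_j$ and $e_j$ \emph{cuts}.
Two consecutive cuts delimit a phrase or a single character.

Every cheap path stays in the rows $[y_q\dd y^*]$.
This is clear if $y^*=|Y|$.
Otherwise, induction on $j$ shows that the path is in a row at most $z_j$ right after its $j$-th edit (or at its start, for $j=0$).
Indeed, the matches that follow lie on one diagonal of the band, so they cannot lead beyond row $e_j$, and the next edit advances by at most one row.
As there are at most $d$ edits, the path ends in a row at most $e_d=y^*$.

\medskip\noindent\textbf{The invariant.}
We move through the columns from left to right, keeping a vector $g$ indexed by the band.
It is \emph{valid} for column $x$ if every finite $g[i]$ is the cost of a path from $q$ to $(x,x+i)$, and $g[i]=\dist(q,(x,x+i))$ whenever this distance is at most $d$.
A valid vector is \emph{alive} if it has an entry of at most $c$, that is, if column $x$ meets $\Ball(q,c)$.
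Such columns form an interval that starts at $x_q$.
Summing insertion costs gives a valid vector for column $x_q$.
We have two ways to get from a valid and alive vector for column $x$ to a valid vector for a later column $x'$.

\medskip\noindent\textbf{Short steps.}
Suppose that $X[x\dd x')$ lies in a block of grain $b$ and has length at most $b$.
Let $R$ be the rectangle with the columns $[x\dd x']$ and the rows
\[
[x+\sigma-d\dd x'+\sigma+d]\cap[y_q\dd y^*].
\]
It contains all vertices that cheap paths visit in these columns.
We put the entries of $g$ on the left side of $R$, use $\infty$ for the remaining vertices of its left and top sides, and cross $R$.
The band entries on the right side, completed with $\infty$, form a valid vector for $x'$.

To cross $R$, we slice it horizontally at every cut, and further so that all slices have height at most $b$.
If $R$ contains $e$ cuts, there are $\Oh(d/b+e)$ slices, and we cross them from top to bottom.
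For a slice of height at most one, we use dynamic programming.
The rows $[y\dd y']$ of any other slice lie within a phrase, say of shift $\delta$.
Then $Y[y\dd y')=X[y-\delta\dd y'-\delta)$, and this fragment lies in the window of the block because $|\delta-\sigma|\le d$.
So the tables of Lemma~\ref{lem:block} apply.
Each slice takes $\Oh(b\log^2n)$ time, and the step takes $\Oh((d+eb)\log^2n)$ time.

\medskip\noindent\textbf{Long steps.}
Consider a node of the block tree that spans $X[x\dd x')$.
A cut is \emph{near} the node if it belongs to $I\coloneqq[x+\sigma-3d\dd x'+\sigma+3d]$.
The node is \emph{quiet} if $x_q\le x$, $x'\le\rho$, its total toll is zero, and no cut is near it.

Suppose that the node is quiet.
As $g$ is alive, $I$ meets $[y_q\dd y^*]$.
Both $y_q$ and $y^*$ are cuts, so $I$ lies strictly between two consecutive cuts, and thus within a phrase, say of shift $\delta$.
Adding $\delta$ to the row numbers therefore maps the rectangle $[x\dd x']\times[x-2d\dd x'+2d]$ of $\AG(X,X)$ onto an identical rectangle of $\AG(X,Y)$.
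The images of the diagonals $[-2d\dd2d]$ include the band.
We shift the indices of $g$ accordingly, pad it with $\infty$, multiply it by the transfer matrix of the node, and restrict the result to the band.
By the two properties of transfer matrices, this gives a valid vector for $x'$.
Testing whether a node is quiet and making the step take $\Oh(d\log n)$ time.

\medskip\noindent\textbf{The traversal.}
We traverse the block tree from left to right, ignoring the nodes disjoint from $X[x_q\dd\rho)$.
At a quiet node, we try a long step; if the result is alive, we keep it and skip the subtree.
In all other cases, we keep the old vector and \emph{open} the node.
Opening an internal node means visiting its children.
Opening a leaf of grain $b$ means advancing to the end of its block by short steps of width $b$, the last of which may be narrower.

If a short step gives a vector that is not alive, then the vertex we seek lies in its rectangle $R$.
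We repeat this one step by dynamic programming on the $\Oh(d^2)$ vertices of $R$, return the path to the last vertex with a value of at most $c$, and stop.
Otherwise, we arrive in column $\rho$ and return the path of the last entry of $g$ that is at most $c$.

\medskip\noindent\textbf{Running time.}
Every opened node contains a block that overlaps $X[x_q\dd\rho)$ and is of one of the following kinds: the first or the last such block, a block of positive toll, a block with a cut near it, or the block in which we stop.
Tolls are integers and each cut is near $\Oh(1)$ blocks, so there are $\Oh(d)$ such blocks.
Hence we open $\Oh(d)$ leaves and visit $\Oh(d\log n)$ nodes, and the long steps take $\Oh(d^2\log^2n)$ time.

An opened leaf of grain $b$ and toll $t$ needs $\Oh(L/b)$ short steps.
Since $d/b\le t+1$, the terms $d$ in the costs of these steps sum to $\Oh(L(t+1))$, and to $\Oh(Ld)$ over all opened leaves.
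Within a block of grain $b$, a given cut belongs to the rectangles of $\Oh(d/b)$ short steps, and this happens in $\Oh(1)$ blocks.
So the terms $eb$ sum to $\Oh(d^2)$.
The total time is $\Oh((Ld+d^2)\log^2n)=\Oh(d^{3-\gamma}\log^2n)$.
\end{proof}

\section{\texorpdfstring{\boldmath $\tOh(k^{3-\gamma})$-Time Queries: The General Case}{Queries: The General Case}}\label{sec:general}

We now use the block trees of all scales together.

\begin{lemma}\label{lem:reach}
There is a procedure $\Reach(p,c)$ that, given a vertex $p$ of $\AG(X,Y)$ and a real budget $c\in[0,k]$, finds a shortest path from $p$ to the last vertex of $\Ball(p,c)$.
It takes one LCP query if $c<1$, and $\Oh(c^{3-\gamma}\log^2n)$ time otherwise.
\end{lemma}
\begin{proof}
If $c<1$, we return the maximal run of matches that starts at $p$.
Otherwise, let $d<2c$ be the smallest scale with $d\ge c$; the value $L$, the blocks, and the tolls below refer to this scale.
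If $|X|<L$, we use dynamic programming on the $\Oh(Ld)$ vertices within $d$ diagonals of $p$.
If $|X|\ge L$, we proceed as follows.
\begin{enumerate}
\item Let $P\coloneqq\Reach(p,c/2)$, and let $x$ be the column in which $P$ ends.
\item Let $\lambda$ be the largest block boundary with $\toll(\lambda,x)>6d$, or $0$ if there is none.
Let $\rho$ be the smallest block boundary with $\toll(x+1,\rho)>6d$, or $|X|$ if there is none.
\item Let $q$ be the first vertex of $P$ whose column is at least $\lambda$.
Let $Q$ be the prefix of $P$ up to $q$, followed by $\Sweep(q,c-\dist(p,q),\rho)$.
\item If $\rho=|X|$ or $Q$ ends before column $\rho$, return $Q$.
\item Let $r$ be the first vertex of $Q$ in column $x+1$.
Return the prefix of $Q$ up to $r$, followed by $\Reach(r,c-\dist(p,r))$.
\end{enumerate}

\noindent\textbf{Correctness.}
No block has toll above $d$, so $\toll(\lambda,x)\le7d$ and $\toll(x+1,\rho)\le7d$.
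Adding the block that contains position $x$, if any, gives $\toll(\lambda,\rho)\le15d$.
Thus Lemma~\ref{lem:sweep} applies in Step~3.

Let $v'$ be the last vertex of $\Ball(p,c)$ within the columns up to $\rho$.
The endpoint of $P$ is a candidate, so the column of $v'$ is at least $x$.
We have $\dist(p,v')=\dist(p,q)+\dist(q,v')$.
This is trivial if $q=p$.
Otherwise $\lambda>0$, and it follows from Corollary~\ref{cor:through} for $P$ and the columns $\lambda$ and $x$.
Hence
\[
v'\in\Ball(q,c-\dist(p,q))\subseteq\Ball(p,c),
\]
so the sweep ends at $v'$, and $Q$ is a shortest path from $p$ to $v'$.

Let $v$ be the last vertex of $\Ball(p,c)$.
The columns that meet this ball form an interval, so $v=v'$ whenever we return in Step~4.
In Step~5, we have $\toll(x+1,\rho)>6d$, the path $Q$ reaches column $\rho$, and the column of $v$ is at least $\rho$.
Corollary~\ref{cor:through} for $Q$ and the columns $x+1$ and $\rho$ gives $\dist(p,v)=\dist(p,r)+\dist(r,v)$.
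Hence
\[
v\in\Ball(r,c-\dist(p,r))\subseteq\Ball(p,c),
\]
so the second recursive call ends at $v$, and we return a shortest path from $p$ to $v$.

\medskip\noindent\textbf{Running time.}
The set $\Ball(p,c/2)$ has no vertex in column $x+1$, so $\dist(p,r)>c/2$.
Both recursive calls thus have a budget of at most $c/2$.
We find $\lambda$ and $\rho$ from the sums stored in the block tree.
We read $q$, $r$, and their distances from $p$ off the shortest paths $P$ and $Q$, which have at most $c$ edits each.
Apart from the recursion, a call therefore takes $\Oh(c^{3-\gamma}\log^2n)$ time, and this also covers its subcalls with budgets below $1$.
At depth $i$, there are at most $2^i$ calls, each with a budget of at most $c/2^i$.
Since $3-\gamma\ge2$, we have $\sum_{i\ge0}2^i(c/2^i)^{3-\gamma}\le2c^{3-\gamma}$.
\end{proof}

We can now state and prove the full version of the trade-off.
For $\gamma=0$, read $1/\gamma$ as $\infty$.

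\begin{theorem}\label{thm:full}
Let $\gamma\in[0,1]$, let $n\ge2$ and $k\ge1$ be integers, and let $w$ be a normalized weight function with a constant-time oracle.
A string $X$ whose length never exceeds $n$ can be maintained with the following guarantees.
\begin{itemize}
\item Initialization takes $\Oh((|X|+1)k^\gamma\log^2n\cdot\min(1/\gamma,\log n))$ time, which is $\Oh((|X|+1)k^\gamma\log^2n)$ for every fixed $\gamma>0$.
\item A block edit takes $\Oh(k^2\log^2n)$ time.
\item For a string $Y$ described by $u$ edits to $X$, the value $\wed_{\le k}(X,Y)$ is computed in time
\[
\Oh\bigl(1+u\log n\log^{\Oh(1)}\log n+D^{3-\gamma}\log^2n\bigr),\qquad\text{where }D=\min(k,\wed(X,Y)).
\]
If the value is finite, an optimal alignment is returned with it.
\end{itemize}
\end{theorem}
\begin{proof}
We store $X$ using Fact~\ref{fct:strings} and keep a block tree for every scale with $L\le|X|$.
Over these scales, $\sum_dd^\gamma=\Oh(k^\gamma\min(1/\gamma,\log n))$, and over all scales, $\sum_dd^2=\Oh(k^2)$.
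So Lemma~\ref{lem:tree} gives the first two bounds.

A query with $u=0$ is trivial.
Otherwise, we add $Y$ to the collection of strings by applying the $u$ edits to a persistent copy of $X$.
We call $\Reach((0,0),\min(c,k))$ for $c=0,1,2,4,\ldots$ until the returned path ends at $(|X|,|Y|)$ or $c\ge k$.
If the last path ends at $(|X|,|Y|)$, it is an optimal alignment; if not, then $\wed(X,Y)>k$.
For $D=0$, the search consists of a single LCP query.
For $D\ge1$, all budgets are at most $2D$, and the times from Lemma~\ref{lem:reach} sum to $\Oh(D^{3-\gamma}\log^2n)$.
\end{proof}

Theorem~\ref{thm:robust} is immediate.
For Theorem~\ref{thm:tradeoff}, we keep $Y$ permanently in the collection of Fact~\ref{fct:strings}; an edit in $Y$ does not affect the block trees.
After each update, one call to $\Reach((0,0),k)$ gives $\wed_{\le k}(X,Y)$.

\begin{thebibliography}{AKMSW87}\small

\bibitem[AALM90]{AALM90}
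A.~Apostolico, M.~J. Atallah, L.~L. Larmore, and S.~McFaddin.
Efficient parallel algorithms for string editing and related problems.
\emph{SIAM J. Comput.} 19(5), 1990.

\bibitem[AKMSW87]{AKMSW87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica} 2, 1987.

\bibitem[BGK25]{BGK25}
I.~Boneh, E.~Gorbachev, and T.~Kociumaka.
Bounded weighted edit distance: Dynamic algorithms and matching lower bounds.
ESA 2025. Full version: arXiv:2507.02548.

\bibitem[CKW22]{CKW22}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Faster pattern matching under edit distance.
FOCS 2022. The section number refers to the full version.

\bibitem[CKW23]{CKW23}
A.~Cassis, T.~Kociumaka, and P.~Wellnitz.
Optimal algorithms for bounded weighted edit distance.
FOCS 2023. arXiv:2305.06659.

\bibitem[CLZ03]{CLZ03}
M.~Crochemore, G.~M. Landau, and M.~Ziv-Ukelson.
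A subquadratic sequence alignment algorithm for unrestricted scoring matrices.
\emph{SIAM J. Comput.} 32(6), 2003.

\bibitem[DAG+24]{DAG24}
D.~Draesslerov\'a, O.~Ahmed, T.~Gagie, J.~Holub, B.~Langmead, G.~Manzini, and G.~Navarro.
Taxonomic classification with maximal exact matches in KATKA kernels and minimizer digests.
arXiv:2402.06935, 2024.

\bibitem[DGHKS23]{DGHKS23}
D.~Das, J.~Gilbert, M.~Hajiaghayi, T.~Kociumaka, and B.~Saha.
Weighted edit distance computation: Strings, trees, and Dyck.
STOC 2023.

\bibitem[FGHP14]{FGHP14}
H.~Ferrada, T.~Gagie, T.~Hirvola, and S.~J. Puglisi.
Hybrid indexes for repetitive datasets.
\emph{Phil. Trans. R. Soc. A} 372, 2014.

\bibitem[GK25]{GK25}
E.~Gorbachev and T.~Kociumaka.
Bounded edit distance: Optimal static and dynamic algorithms for small integer weights.
STOC 2025. arXiv:2404.06401.

\bibitem[Gor26]{Gor26}
E.~Gorbachev.
Edit distance approximation: Subquadratic factor three and Monge approximation schemes.
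arXiv:2610.01311, 2026.

\bibitem[KK22]{KK22}
D.~Kempa and T.~Kociumaka.
Dynamic suffix array with polylogarithmic queries and updates.
STOC 2022. The section number refers to the arXiv version.

\bibitem[Kle05]{Kle05}
P.~N. Klein.
Multiple-source shortest paths in planar graphs.
SODA 2005.

\bibitem[KMP77]{KMP77}
D.~E. Knuth, J.~H. Morris, and V.~R. Pratt.
Fast pattern matching in strings.
\emph{SIAM J. Comput.} 6(2), 1977.

\bibitem[KMR72]{KMR72}
R.~M. Karp, R.~E. Miller, and A.~L. Rosenberg.
Rapid identification of repeated patterns in strings, trees and arrays.
STOC 1972.

\bibitem[KMS23]{KMS23}
T.~Kociumaka, A.~Mukherjee, and B.~Saha.
Approximating edit distance in the fully dynamic setting.
FOCS 2023.

\bibitem[KPS21]{KPS21}
T.~Kociumaka, E.~Porat, and T.~Starikovskaya.
Small-space and streaming pattern matching with $k$ edits.
FOCS 2021.

\bibitem[KS20]{KS20}
T.~Kociumaka and B.~Saha.
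Sublinear-time algorithms for computing \& embedding gap edit distance.
FOCS 2020.

\bibitem[LV88]{LV88}
G.~M. Landau and U.~Vishkin.
Fast string matching with $k$ differences.
\emph{J. Comput. Syst. Sci.} 37(1), 1988.

\bibitem[Sch98]{Sch98}
J.~P. Schmidt.
All highest scoring paths in weighted grid graphs and their application to finding all approximate repeats in strings.
\emph{SIAM J. Comput.} 27(4), 1998.

\bibitem[Ukk85]{Ukk85}
E.~Ukkonen.
Algorithms for approximate string matching.
\emph{Information and Control} 64, 1985.

\bibitem[Wan26]{Wan26}
J.~Wang.
Bounded weighted edit distance with metric costs.
arXiv:2611.13984, 2026.

\bibitem[WF74]{WF74}
R.~A. Wagner and M.~J. Fischer.
The string-to-string correction problem.
\emph{J. ACM} 21(1), 1974.

\end{thebibliography}
\end{document}
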